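\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\Tors}{\mathop{\mathrm{Tors}}}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}}
\begin{document}

\begin{center}
{\bf GLOBAL EQUIVALENCE FOR MASSIVE AXIONS\\ AND ITS OBSTRUCTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ABSTRACT}
\end{center}

The partition function of the gauge invariant model for the massive axion is computed on every closed manifold, for any number of compact fields, any integer coupling matrix, any form degree and any twisting by discrete symmetries. Up to an Euler term, it is the product of the expected massive, massless and topological factors and one further factor $\cR\le1$. Sharp topological bounds on $\cR$ are established, together with necessary and sufficient conditions for $\cR=1$. Already for two axions and one three-form $\cR$ can depend on the volume, so the gauge invariant and non gauge invariant formulations do not in general differ by a topological factor.

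\newpage
\section{INTRODUCTION}

An axion in four dimensions acquires a mass, with no loss of gauge invariance, when it is coupled topologically to a three-form \cite{ATT,DKS}. Arias and Khoudeir \cite{AK} compared this model with the non gauge invariant first order model and found that the partition functions satisfy $Z_{M2}=Z_{top}Z_{M1}$. They did not quantize the fluxes or evaluate $Z_{top}$. Factorizations of the same kind are known for $p$-forms \cite{AL,BG} and for compact Maxwell--Chern--Simons theory \cite{Arm}. For massless forms, the flux sectors and the torsion have been treated completely \cite{Kel,DMW,MS}, and Maxwell duality has been proved on non-orientable manifolds \cite{Met}. Dual massive forms are known to differ by an Euler term \cite{KT,CL}; the recent computation \cite{CL} keeps only the trivial flux sector of the field that is integrated out. With several fields the coupling is an integer matrix, and when this matrix is degenerate, massless fields coexist with a topological sector \cite{HT}.

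In this article we find the exact relation between the two formulations for an arbitrary coupling matrix, with all fluxes and torsion included. The fields may be twisted by discrete symmetries, as a pseudoscalar must be on a non-orientable manifold. When all the fields are massive, or none is twisted, we confirm the factorization suggested by the works above. In general it fails, and we determine by how much and exactly when. The mechanism is related to decomposition \cite{dec} and to symmetry fractionalization \cite{frac}. To our knowledge the formula (\ref{main})--(\ref{R}), the bounds (\ref{bounds}) and the criteria of section 4 are new.

\section{THE GAUGE INVARIANT MODEL}

In Euclidean signature, and with all periods normalized to one, the model for a single axion is
\begin{equation}\label{single}
\pi f^2\|d\phi\|^2+\frac{\pi}{e^{2}}\|dC\|^2+2\pi i k\int C\wedge d\phi ,\qquad k\in\Z .
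\end{equation}
It describes a scalar of mass $m=|k|e/f$.

To generalize it, let $M$ be a closed connected Riemannian manifold of dimension $D$, with orientation system $o$, and let $p+q=D-1$ with $p,q\ge0$. Let $\Lambda$ and $L$ be local systems of lattices on $M$ with parallel positive metrics, and let $K:\Lambda\to L$ be a parallel map. Thus $K$ is an integer matrix, of any shape and rank, that commutes with the monodromy. We write $E_\R=E\otimes\R$ and $E^\vee=\Hom(E,o)$, the latter with the dual metric. All cohomology groups are those of $M$. The action is
\begin{equation}\label{IM2}
I_{M2}=\pi\|F_A\|^2+\pi\|F_C\|^2+2\pi i\langle C,KA\rangle ,
\end{equation}
where $A$ is a $p$-form gauge field with flux in $H^{p+1}(\Lambda)$ and $C$ is a $q$-form gauge field with flux in $H^{q+1}(L^\vee)$. The metrics play the role of kinetic matrices. Axions are the case $D=4$, $p=0$.

We represent a gauge field by a differential cocycle $(x,b,F)$ \cite{HS}. Here $x$ is an integer cocycle, $b$ is a real cochain with $db=F-x$, and $(x,b)\sim(x+d\lambda,\,b-\lambda+d\mu)$ for integer $\lambda$ and real $\mu$. We need two standard properties of the BF term $\langle C,B\rangle\in\R/\Z$ \cite{HS,MS}. If $C$ is flat, it is the perfect pairing between $H^q(L^\vee_\R/L^\vee)$ and the flux of $B$ in $H^{p+1}(L)$. If $B$ is given by a global form $\alpha$, it is $\pm\int F_C\wedge\alpha$.

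Next we fix the measure. For a finitely generated abelian group $X$ with a metric on $X_\R$, put
\[
r(X)=\frac{\mathrm{covol}(X/\Tors X)}{|\Tors X|},
\]
so that $1/r(X)$ is the number of elements of $X$ per unit volume. Let $E$ be a local system of such groups. We give $H^j(E)$ the metric of harmonic forms, in which torsion classes have norm zero, and write $r_j(E)=r(H^j(E))$. Let $\cD_j(E)$ be the zeta determinant of $d^\dagger d$ on coexact $E_\R$-valued $j$-forms, and put
\begin{equation}
w_n(E)=\prod_{j=0}^n\left[r_j(E)\,\cD_j(E)^{-1/2}\right]^{(-1)^{n-j}},\qquad w_{-1}=1 .
\end{equation}
An $n$-form gauge field decomposes as $A_c+h+a$. The reference field $A_c$ has flux $c$ and harmonic field strength, $h$ lies in the torus $H^n(E_\R)/H^n(E)$, and $a$ is coexact. The usual measure \cite{Kel,DMW,MS}, with all ghosts and their zero modes, is
\begin{equation}\label{measure}
\int[dA]=w_n(E)\,\cD_n(E)^{1/2}\sum_{c\in H^{n+1}(E)}\int dh\int[da] ,
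\end{equation}
where $\int dh=1$ and $\int[da]\,e^{-\pi(a,Oa)}=(\det O)^{-1/2}$. The renormalization scale has been set to one. For a massless field this gives
\begin{equation}
Z_n(E)=w_n(E)\sum_{c\in H^{n+1}(E)}e^{-\pi\|c\|^2}.
\end{equation}
We define $Z_{M2}$ by integrating $e^{-I_{M2}}$ first over $C$ and then over $A$.

The coupling determines the local systems
\[
N=\ker K,\quad I=\im K,\quad Q=L/I,\quad T=\Tors Q,\quad \bar Q=Q/T .
\]
Sub-systems and quotients carry the induced metrics, and $I$ carries that of $L$. Let $P$ be the orthogonal projector of $\Lambda_\R$ onto $N_\R$, and let $W=\ker P$.

The non gauge invariant model contains a global $W$-valued $p$-form $\psi$ and a global $q$-form $\eta$ with values in the dual bundle twisted by $o$:
\begin{equation}
I_{M1}=\pi\|K\psi\|^2+\pi\|\eta\|^2+2\pi i\int\eta\wedge d\psi .
\end{equation}
Eliminating $\eta$ leaves Proca fields with squared mass matrix $K^\dagger K$. In the usual normalization \cite{KT},
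\begin{equation}\label{ZM1}
Z_{M1}=\prod_{j=0}^p{\det}_W(\Delta_j+K^\dagger K)^{-(-1)^{p-j}/2}.
\end{equation}
The components of $A$ in $N$, and those of $C$ in $\ker K^T=\bar Q^\vee$, remain massless. Their partition function, and that of the finite gauge theory with group $T$, are
\begin{equation}
Z_0=Z_p(N)\,Z_q(\bar Q^\vee),\qquad Z_{top}=\prod_{j=0}^p|H^j(T)|^{(-1)^{p-j}} .
\end{equation}

These sectors are tied together by the group
\[
G=(N_\R\oplus L)\big/\{(-P\lambda,K\lambda):\lambda\in\Lambda\}.
\]
For axions, the potential on the branch $n\in L$ is $\pi|K\phi+n|^2$, and $G$ is the set of its minima on all branches. For finite $Q$ and any $p$, $G$ is the unbroken group $\ker(\Lambda_\R/\Lambda\to L_\R/L)$. There are two exact sequences
\begin{equation}\label{seqs}
0\to N_\R/N\to G\to Q\to0,\qquad 0\to T\to Q\to\bar Q\to0 ,
\end{equation}
with connecting homomorphisms
\[
\omega:H^p(Q)\to H^{p+1}(N_\R/N),\qquad \beta:H^p(\bar Q)\to H^{p+1}(T).
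\]
Explicitly, lift $y\in H^p(Q)$ to an $L$-cochain $z$ and write $dz=Kx$. Then $\omega(y)=[Px \bmod N]$.

The map $\omega$ does not depend on the metrics. Indeed, two parallel projectors differ by $\varphi K$, with $\varphi:L_\R\to N_\R$ parallel, and $\varphi Kx=d(\varphi z)$. Moreover the monodromy group is finite, since it consists of lattice isometries. Averaging over it gives a rational parallel projector, so a positive integer annihilates $\omega$, and $\im\omega$ is finite.

For $\zeta\in H^{p+1}(N_\R/N)$ that is the reduction of a real class $s$, put
\begin{equation}
\vartheta(\zeta)=\frac{\sum_{n\in H^{p+1}(N)}e^{-\pi\|n+s\|^2}}{\sum_{n\in H^{p+1}(N)}e^{-\pi\|n\|^2}} ,
\end{equation}
and put $\vartheta(\zeta)=0$ for all other $\zeta$. We will show that, on every $M$,
\begin{equation}\label{main}
Z_{M2}=\kappa^{\chi(M)}\,Z_{top}\,Z_{M1}\,Z_0\;\cR ,
\end{equation}
where
\begin{equation}\label{R}
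\cR=\frac{\sum_{y\in H^p(Q)}e^{-\pi\|y\|^2}\,\vartheta(\omega(y))}{\tau\sum_{u\in H^p(\bar Q)}e^{-\pi\|u\|^2}} .
\end{equation}
Here $\tau$ is the order of the kernel of $H^p(Q)\to H^p(\bar Q)$. The constant is $\kappa=[v(L)/v(\bar Q)]^{\epsilon}$, where $\epsilon=(-1)^p$ and $v$ is the covolume of the fibre lattice. The factor $\kappa^{\chi(M)}$ is a local counterterm.

\section{THE EQUIVALENCE}

The derivation uses three identities. The first is Poisson summation: for $s\in X_\R$, with $X^*$ the dual lattice,
\begin{equation}\label{poisson}
\sum_{x\in X}e^{-\pi\|x+s\|^2}=\frac1{r(X)}\sum_{u\in X^*}e^{-\pi\|u\|^2}\cos2\pi(u,s).
\end{equation}
The second is the Cheeger--M\"uller theorem \cite{CM}, which does not require orientability \cite{BZ}. For a lattice system with a parallel metric it reads
\begin{equation}\label{CM}
\prod_{j=0}^D\left[r_j(L)\,\cD_j(L)^{-1/2}\right]^{(-1)^j}=v(L)^{\chi(M)} .
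\end{equation}
For $v(L)=1$ this is the form given in \cite[\S2]{BV}. The general case follows by rescaling the fibre metric, because $\sum_j(-1)^j\dim H^j(L_\R)=\chi(M)\,\mathrm{rank}\,L$.

The third identity concerns an exact sequence $0\to E'\to E\to E''\to0$ with induced metrics and connecting maps $\partial_j:H^j(E'')\to H^{j+1}(E')$. It states that
\begin{equation}\label{mult}
w_n(E)=w_n(E')\,w_n(E'')\,|\im\partial_n| .
\end{equation}
To prove it, note that $E_\R$ is the orthogonal sum of the flat bundles $E'_\R$ and $E''_\R$. Hence the determinants multiply and each $\im\partial_j$ is finite. The density $1/r$ is multiplicative in short exact sequences with induced metrics. In particular, passing to a subgroup of index $l$, or dividing by a subgroup of order $l$, multiplies $r$ by $l$. The sequence
\[
0\to H^j(E')/\im\partial_{j-1}\to H^j(E)\to\ker\partial_j\to0
\]
then gives $r_j(E)=r_j(E')\,r_j(E'')\,|\im\partial_{j-1}|\,|\im\partial_j|$. The alternating product telescopes to (\ref{mult}).

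We first integrate over $C$, following the massless computation of \cite{DMW}. Let $c$ be the flux of $A$. The integral over flat $C$ vanishes unless $Kc=0$ in $H^{p+1}(L)$. In that case $KA$ is given by a global form $\alpha$, with harmonic part $\alpha_0$ and coexact part $\alpha_\perp$. The coexact modes of $C$ contribute $\cD_q(L^\vee)^{-1/2}e^{-\pi\|\alpha_\perp\|^2}$.

Put $t_j=|\Tors H^j(L)|$ and $V_j=t_jr_j(L)$. By Poincar\'e duality, $H^j(L^\vee)$ has $t_{D-j+1}$ torsion elements, and its free part is the dual lattice of $H^{D-j}(L)$. By (\ref{poisson}), the fluxes of $C$ therefore contribute
\[
t_{p+1}\,r_p(L)\sum_{n\in H^p(L)}e^{-\pi\|\alpha_0+n\|^2}.
\]
The same duality gives $r_j(L^\vee)=1/(V_{D-j}t_{D-j+1})$ and $\cD_j(L^\vee)=\cD_{D-1-j}(L)$. Hence
\[
t_{p+1}\,r_p(L)\,w_q(L^\vee)=\prod_{j=p}^D\left[r_j(L)\,\cD_j(L)^{-1/2}\right]^{(-1)^{j-p}}=v(L)^{\epsilon\chi}\,w_{p-1}(L),
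\]
where the last step is (\ref{CM}). For $Kc=0$ we have obtained
\begin{multline}\label{Cint}
\int[dC]\,e^{-\pi\|F_C\|^2-2\pi i\langle C,KA\rangle}\\
=v(L)^{\epsilon\chi}\,w_{p-1}(L)\,e^{-\pi\|\alpha_\perp\|^2}\sum_{n\in H^p(L)}e^{-\pi\|\alpha_0+n\|^2}.
\end{multline}
Setting $A=0$ and replacing $L$ by $\bar Q$ gives, in particular,
\begin{equation}\label{dual}
Z_q(\bar Q^\vee)=v(\bar Q)^{\epsilon\chi}\,w_{p-1}(\bar Q)\sum_{u\in H^p(\bar Q)}e^{-\pi\|u\|^2}.
\end{equation}

Now write $A=A_c+h+a$ and $A_c=(x,b,F)$, with $Kx=dz$ for an integer cochain $z$. The form $KF$ is harmonic and exact, so it vanishes, and $KA_c\sim(0,Kb+z,0)$. Thus
\[
\alpha_\perp=Ka,\qquad \alpha_0=\alpha_c+Kh,\qquad \alpha_c=[Kb+z].
\]
The integral over $a$ gives $\cD_p(N)^{-1/2}\cD_K^{-1/2}$, where $\cD_K$ is the determinant of $d^\dagger d+K^\dagger K$ on coexact $W$-valued $p$-forms. Since $\cD_p(\Lambda)=\cD_p(N)\cD_p(I)$, we find
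\begin{equation}\label{step}
Z_{M2}=v(L)^{\epsilon\chi}\,w_{p-1}(L)\,w_p(\Lambda)\,\cD_p(I)^{1/2}\,\cD_K^{-1/2}\,\cS ,
\end{equation}
with
\[
\cS=\sum_{Kc=0}e^{-\pi\|c\|^2}\int dh\sum_{n\in H^p(L)}e^{-\pi\|\alpha_c+Kh+n\|^2}.
\]

Let $\mu_j$ be the product of the singular values of $K:H^j(W)\to H^j(I_\R)$, and let $\mu=\prod_{j\le p}\mu_j^{-(-1)^{p-j}}$. In (\ref{ZM1}) the exact $j$-forms cancel against the coexact $(j-1)$-forms, so $Z_{M1}=\mu\,\cD_K^{-1/2}$. The system $\Lambda/N$ is $I$ with the metric of $W$, so $w_p(\Lambda/N)=\mu\,w_p(I)$. Also $w_p(I)w_{p-1}(I)=r_p(I)\cD_p(I)^{-1/2}$.

We apply (\ref{mult}) to $0\to N\to\Lambda\to\Lambda/N\to0$ and to $0\to I\to L\to Q\to0$, and call their connecting maps $\partial_j$ and $\partial'_j$. Then (\ref{step}) becomes
\begin{equation}\label{step2}
Z_{M2}=v(L)^{\epsilon\chi}\,Z_{M1}\,w_p(N)\,w_{p-1}(Q)\;r_p(I)\,|\im\partial_p|\,|\im\partial'_{p-1}|\;\cS .
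\end{equation}

It remains to evaluate $\cS$. Let $\cH$ be the group of pairs $(x,z)$, with $x$ a $\Lambda$-valued $(p+1)$-cocycle and $z$ an $L$-valued $p$-cochain such that $dz=Kx$, modulo the pairs $(dx',Kx'+dz')$. Put $\delta_j=\partial_{j+1}\partial'_j$. Directly from the definition, the following sequences are exact:
\begin{gather}
H^p(\Lambda)\xrightarrow{K}H^p(L)\to\cH\to H^{p+1}(\Lambda)\xrightarrow{K}H^{p+1}(L),\label{ex1}\\
H^{p-1}(Q)\xrightarrow{\delta_{p-1}}H^{p+1}(N)\to\cH\to H^p(Q)\xrightarrow{\delta_p}H^{p+2}(N).\label{ex2}
\end{gather}
In (\ref{ex1}) the middle maps are $n\mapsto(0,n)$ and $(x,z)\mapsto c=[x]$. In (\ref{ex2}) they are $n\mapsto(n,0)$ and $(x,z)\mapsto y=[z\bmod I]$.

Let $Y=KH^p(\Lambda)\subset H^p(L)$. By (\ref{ex1}), the pairs formed by a flux $c$ and a coset $n+Y$ correspond bijectively to the elements $(x,z+n)$ of $\cH$. For each of them, the average over $h$ and the sum over the coset combine into $1/r(Y)$ times an integral over $H^p(I_\R)$. This Gaussian integral removes the component of $\alpha_c+n$ along $H^p(I_\R)$, and the remaining component is the real class of $y$. Therefore
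\[
\cS=\frac1{r(Y)}\sum_{\cH}e^{-\pi\|c\|^2-\pi\|y\|^2}.
\]
The group $Y$ is the image of $J=\ker\partial_p\subset H^p(I)$ under the map $H^p(I)\to H^p(L)$, whose kernel is the finite group $B=\im\partial'_{p-1}$. Hence
\[
r(Y)=r_p(I)\,|\im\partial_p|\,|J\cap B|,\qquad |B|=|J\cap B|\,|\im\delta_{p-1}| .
\]
The last four factors of (\ref{step2}) thus equal $|\im\delta_{p-1}|\sum_{\cH}e^{-\pi\|c\|^2-\pi\|y\|^2}$. By (\ref{ex2}) this is
\begin{equation}\label{sum}
\sum_{y\in\ker\delta_p}e^{-\pi\|y\|^2}\sum_{n\in H^{p+1}(N)}e^{-\pi\|n+s(y)\|^2},
\end{equation}
where $s(y)=[Px]$ is the real class of $c$ for any element of $\cH$ over $y$.

For $y\in\ker\delta_p$, the class $\omega(y)$ is the reduction of $s(y)$. For any other $y$, the Bockstein of $\omega(y)$ is $[dx]=\delta_p(y)\ne0$, so $\omega(y)$ is not the reduction of a real class. Substituting (\ref{sum}) into (\ref{step2}), we get
\begin{equation}
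Z_{M2}=v(L)^{\epsilon\chi}\,Z_{M1}\,Z_p(N)\,w_{p-1}(Q)\sum_{y\in H^p(Q)}e^{-\pi\|y\|^2}\,\vartheta(\omega(y)).
\end{equation}
Finally we apply (\ref{mult}) to the second sequence in (\ref{seqs}). Its connecting map into $H^p(T)$ has an image of order $|H^p(T)|/\tau$, and $w_{p-1}(T)=Z_{top}/|H^p(T)|$. Hence $w_{p-1}(Q)=Z_{top}\,w_{p-1}(\bar Q)/\tau$. Together with (\ref{dual}), this proves (\ref{main}) and (\ref{R}).

If $K$ is invertible over the rationals, then $N=\bar Q=0$, and $Z_{M2}=\kappa^\chi Z_{top}Z_{M1}$ for every monodromy. For one axion with $k\neq0$, $Z_{top}=|k|$ when the axion is untwisted, and $Z_{top}=\gcd(k,2)$ for a pseudoscalar on a non-orientable manifold. With compact fields, the factor of \cite{AK} therefore counts vacua. It equals $|k|$ even on $S^4$, and for $k=1$ it equals one on every manifold.

The normalization can be checked on one untwisted pair of fields, with couplings as in (\ref{single}), on an oriented manifold of even dimension. Exchanging the roles of $A$ and $C$ divides $Z_{M1}$ by $m^{-\epsilon\chi}$, which is the Euler mismatch of \cite{KT,CL}. It divides $Z_{top}$ by $|k|^{\epsilon\chi}$ and $\kappa^\chi$ by $(e/f)^{\epsilon\chi}$. The three changes cancel, as they must.

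\section{THE OBSTRUCTION}

Let $U=\ker\delta_p$. We will show that
\begin{equation}\label{bounds}
\cR_-\equiv\frac1{|\im\omega|\,|\im\beta|}\;\le\;\cR\;\le\;\cR_+\equiv\frac{|\Tors U|}{\tau\,|\Tors H^p(\bar Q)|}\;\le\;1 ,
\end{equation}
that $\cR_-$ and $\cR_+$ are the infimum and supremum of $\cR$ over the kinetic matrices, and that
\begin{equation}\label{crit}
\cR=1\quad\Longleftrightarrow\quad\omega=0\ \text{ and }\ \beta=0 .
\end{equation}

Write $\Sigma(X)=\sum_{x\in X}e^{-\pi\|x\|^2}$. By (\ref{poisson}), a shifted Gaussian sum is at most the unshifted one, with equality only when the shift lies in the lattice. So $0\le\vartheta\le1$, and $\vartheta(\zeta)=1$ only for $\zeta=0$. Since $\Sigma(H^p(Q))=\tau\,\Sigma(\ker\beta)$, we have
\[
\cR\le\frac{\Sigma(\ker\beta)}{\Sigma(H^p(\bar Q))}\le1 .
\]
The first inequality is an equality exactly when $\omega=0$, and the second exactly when $\beta=0$. This proves (\ref{crit}).

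For the lower bound, keep only the terms of (\ref{R}) with $y\in\ker\omega$. A subgroup of index $l$ carries at least a fraction $1/l$ of a Gaussian sum, again by (\ref{poisson}). Applying this to $\ker\omega$ and then to $\ker\beta$ gives $\cR\ge\cR_-$.

For the upper bound, note that $\vartheta(\omega(y))$ vanishes outside $U$ and that $U/\Tors U$ embeds isometrically in the free part of $H^p(\bar Q)$. Hence
\[
\cR\le\frac{\Sigma(U)}{\tau\,\Sigma(H^p(\bar Q))}\le\cR_+ .
\]
Also $\cR_+\le1$, because the map $\Tors U\to\Tors H^p(\bar Q)$ has a kernel of order at most $\tau$.

To see that the bounds are sharp, multiply the metrics of $\Lambda$ and $L$ by $\nu$ and $\nu'$, and recall that $\omega$ takes finitely many values. As $\nu\to\infty$, $\vartheta(\omega(y))$ tends to the indicator function of $\ker\omega$. As $\nu'\to0$, the cosets of any subgroup of finite index acquire equal weights. In this double limit $\cR\to\cR_-$. As $\nu\to0$, $\vartheta(\omega(y))$ tends to the indicator function of $U$, and as $\nu'\to\infty$ only torsion classes survive in (\ref{R}). In this limit $\cR\to\cR_+$.

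It follows that the ratio $Z_{M2}/(\kappa^\chi Z_{M1}Z_0)$ is a topological number, independent of the metrics, if and only if $\cR_-=\cR_+$.

Two axions suffice to violate this condition. Take $D=4$, $\Lambda=\Z^2$ with metric $f^2(n_1^2+n_2^2)$, $L=\Z$, and $K(n_1,n_2)=k(n_1-n_2)$ with $k$ even and nonzero. The exchange $\phi_1\leftrightarrow\phi_2$ is a symmetry if it acts by $-1$ on $L$. Let $M=S^1\times S^3$, with this exchange as the monodromy around a circle of length $\ell$. Then $N=\Z(1,1)$, $Q=\Z_k$, $\bar Q=0$ and $H^0(Q)=\{0,k/2\}$.

In the vacuum $y=k/2$ we have $\phi_1-\phi_2=1/2$ modulo one. The exchange then forces the massless axion to wind a half-integer number of times, so $\omega(k/2)$ is half the generator of $H^1(N)$. This generator has squared norm $t=2f^2\,\mathrm{Vol}(S^3)/\ell$, and
\begin{equation}\label{example}
\frac{Z_{M2}}{Z_{M1}Z_0}=1+\frac{\sum_{n\in\Z}e^{-\pi t(n+1/2)^2}}{\sum_{n\in\Z}e^{-\pi tn^2}} .
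\end{equation}
Under a dilation of $M$, the right side goes from $2$ at small volume to $1$ at large volume. Its logarithm is bounded and not constant, whereas a local counterterm scales as a finite sum of powers. So neither a topological factor nor a counterterm can reproduce it. The same formula holds on the non-orientable $S^3$ bundle over $S^1$. There the exchange is combined with a reflection, $\phi_1-\phi_2$ is a pseudoscalar and $C$ is an ordinary three-form.

We can also decide which models have $\cR=1$ on all manifolds. Let a finite group $\Gamma$ act by isometries on the lattices $\Lambda$ and $L$, commuting with $K$. Let $\sigma:\Gamma\to\{\pm1\}$ specify which elements reflect spacetime. A background is a manifold $M$ with a homomorphism $\rho:\pi_1(M)\to\Gamma$ such that $\sigma\rho$ is its orientation character. For $D\ge4$ we will prove the following.

\begin{itemize}
\item[(a)] For $p=0$, $\cR=1$ on all backgrounds if and only if, for every subgroup $H\subset\Gamma$, the maps of fixed points $G^H\to Q^H$ and $Q^H\to\bar Q^H$ are onto. For finite $Q$, this says that each component of the vacuum manifold contains a point fixed by the stabilizer of that component.
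\item[(b)] For $1\le p\le D-2$, $\cR=1$ on all backgrounds if and only if both sequences (\ref{seqs}) split as sequences of $\Gamma$-modules.
\end{itemize}
For trivial $\Gamma$ both sequences split, because $N_\R/N$ is divisible and $\bar Q$ is free. Untwisted models therefore always factorize, whatever their kinetic mixing.

The proof uses a standard fact. In each dimension $\ge4$, any finitely presented group, with any orientation character, is the fundamental group of a closed manifold. One takes a connected sum of sphere bundles over $S^1$, one for each generator, and performs surgery on the relations.

For (a), we have $H^0(E)=E^H$ with $H=\im\rho$. By the long exact sequences, $\omega$ and $\beta$ vanish exactly when the two maps of fixed points are onto. Every subgroup $H$ occurs, so (a) follows from (\ref{crit}).

For (b), splitting clearly implies $\omega=\beta=0$. Conversely, let $0\to E'\to E\to E''\to0$ be a non-split sequence of $\Gamma$-modules with $E''$ finitely generated. We must find a background on which the connecting map from $H^p(E'')$ is nonzero.

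For $p=1$, take $\pi_1(M)=E''\rtimes\Gamma$, and let $y\in H^1(E'')$ be the class of the crossed homomorphism $(g,\gamma)\mapsto g$. Suppose that $y$ lifts to $H^1(E)$. After adding a principal crossed homomorphism, the cocycle itself lifts to a crossed homomorphism $\tilde y$ with values in $E$. The subgroup $E''$ acts trivially on $E$, so the restriction of $\tilde y$ to it is additive and satisfies $\tilde y(\gamma g\gamma^{-1})=\gamma\tilde y(g)$. This restriction is an equivariant splitting, which is a contradiction. Hence $\partial y\ne0$.

For $2\le p\le D-3$, carry out this construction in dimension $D-p+1\ge4$ and multiply the manifold by a $(p-1)$-torus. By the K\"unneth formula, the product of $y$ with the top class of the torus has nonzero image under $\partial$.

For $p=D-2$, we use that in both sequences (\ref{seqs}) $E'$ is a compact abelian Lie group and $E''$ is discrete. Take Pontryagin duals and twist them by $\sigma$. The sequence $0\to\hat E''\to\hat E\to\hat E'\to0$ has a finitely generated discrete quotient. It does not split, since a splitting would be continuous and would dualize to one of the original sequence. By the case $p=1$, some $D$-dimensional background has a class $\xi\in H^1(\hat E')$ with $\partial\xi\ne0$. Poincar\'e duality gives $H^2(\hat E'')=\Hom(H^{D-2}(E''),\R/\Z)$, so $\langle\partial\xi,y\rangle\ne0$ for some $y\in H^{D-2}(E'')$. By the Leibniz rule $\langle\partial\xi,y\rangle=\pm\langle\xi,\partial y\rangle$, and therefore $\partial y\ne0$. This completes the proof of (b).

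In summary, eq.~(\ref{main}) gives the exact global relation between the two formulations for any number of axions or $p$-forms. The product of the massive, massless and topological factors is always an upper bound, and it is attained exactly when $\omega$ and $\beta$ vanish. Otherwise the topological sector acts as a background for the massless fields, and the mismatch can depend on the metric. These results concern the partition functions of free fields on closed manifolds. We have not treated boundaries, interactions or dynamical strings and membranes.

\end{document}
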